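\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Linc}{\mathrm{Linc}}
\newcommand{\LLPO}{\mathrm{LLPO}}
\newcommand{\Ascr}{\mathcal A}
\newcommand{\Escr}{\mathcal E}
\newcommand{\Nscr}{\mathcal N}
\newcommand{\Qscr}{\mathcal Q}
\newcommand{\Sscr}{\mathcal S}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\imp}{\supset}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\fin}{\vdash_{\mathrm{fin}}}
\newcommand{\J}[2]{#1\triangleright #2}
\newcommand{\defeq}{\triangleq}
\newcommand{\defmu}{\stackrel{\mu}{=}}
\newcommand{\defnu}{\stackrel{\nu}{=}}
\newcommand{\one}[1]{\xrightarrow{#1}}
\newcommand{\onep}[1]{\stackrel{#1}{\rightharpoonup}}
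\newcommand{\any}[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\nm}{\mathsf{nm}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\tr}[1]{[\![#1]\!]}
\newcommand{\cons}{\mathbin{::}}

\title{Complete Proof Search Specifications of Bisimulation\\
for the $\pi$-calculus with Replication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tiu and Miller specified early, late and open bisimilarity in an
intuitionistic logic with the $\nabla$-quantifier, and proved their
specifications sound and complete for finite processes. We remove the
restriction to finite processes: in the logic Linc, the same
specifications are sound and complete for the whole $\pi$-calculus with
replication. Completeness uses the fact that a case analysis in Linc may
have infinitely many premises, and we determine exactly what this
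contributes. An axiomatic extension of Linc has finite derivations of all
true specifications if and only if it has finite derivations of the true
non-termination statements and of one further sentence, a form of the
lesser limited principle of omniscience (LLPO). If LLPO is replaced by the
true $\Pi_2$ sentences of arithmetic, finite derivations reach exactly the
pairs of processes related by a recursively enumerable bisimulation. Some
bisimilar processes have no such bisimulation. Finite-state processes need
neither infinite derivations nor arithmetical axioms.
\end{abstract}

\section{Introduction}

We study the logical specifications of bisimilarity for the $\pi$-calculus
given by Tiu and Miller \cite{TM}. Processes are represented there by simply
typed $\lambda$-terms, and transitions and bisimilarity by fixed point
definitions. One definition serves for two equivalences. It describes open
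bisimilarity when free names are quantified by $\forall$. It describes late
bisimilarity when they are quantified by $\nabla$ and equality of names is
assumed decidable. Exchanging two quantifiers gives early bisimilarity. The
main theorems of \cite{TM} say that, for \emph{finite} processes, each
specification is derivable exactly when the processes are bisimilar.

For replication, Tiu and Miller pass to the logic Linc \cite{Tiu}, which has
rules for induction and co-induction. They work out an example, refer to
\cite{Tiu} for the correctness of such proofs of late bisimilarity, and
leave open bisimilarity for future work. Their completeness argument is an
induction on the number of prefixes in a process, so it has no counterpart
in this setting.

We prove that all three specifications are sound and complete in Linc for
all processes with replication (Theorem~\ref{thm:adequacy}). Bisimilarity is
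not recursively enumerable (r.e.), so some part of the logic must be
non-effective. That part is case analysis, which has a premise for each
member of a possibly infinite set of unifiers. Proof assistants build finite
derivations, and it is therefore natural to ask what these lack.

One might expect the only missing ingredient to be true $\Pi_1$ arithmetic,
since bisimilarity is a $\Pi_1$ property. This expectation is wrong. A finite
intuitionistic proof of bisimilarity contains an algorithm that answers each
transition, even when the proof assumes true $\Pi_2$ sentences, and for some
bisimilar processes there is no such algorithm
(Theorem~\ref{thm:effective}). What is missing is a weak classical principle,
LLPO. We show that, for finite derivations, the set of all true
specifications is \emph{logically equivalent} to LLPO together with the true
non-termination statements (Theorem~\ref{thm:exact}). Thus these axioms
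suffice, and every other sufficient set of axioms implies them.

The main technical obstacle is that $\nabla$ is very weak in Linc. There is
no rule for exchanging two $\nabla$-quantifiers, or for adding or removing a
vacuous one, and the invariant of an induction cannot mention the
$\nabla$-variables in scope. Yet a co-inductive invariant must be carried
under a new $\nabla$ at every bound output. We construct invariants for which
this can be done without strengthening the logic.

Sections~\ref{sec:logic} and~\ref{sec:meta} describe the logic and the
properties of it that we need. Section~\ref{sec:step} relates the specified
transitions to transitions computed on numerical codes.
Section~\ref{sec:bisim} states the main results, and
Section~\ref{sec:related} discusses related work. The proofs are in the
appendices.

\section{Overview of the logic}\label{sec:logic}

We use Linc as presented in \cite[Sections 2 and 7]{TM}. Terms are simply
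typed $\lambda$-terms modulo $\beta\eta$-conversion. A \emph{judgment}
$\J\sigma B$ is a formula $B$ in the scope of a list $\sigma$ of bound
variables, its \emph{local signature}. A sequent
$\Sigma;\Gamma\vdash\mathcal C$ consists of eigenvariables $\Sigma$, a
multiset $\Gamma$ of judgments and a judgment $\mathcal C$. The usual
intuitionistic rules, including cut, apply under any local signature. The
rules for $\nabla$ turn $\J\sigma{\nabla x.B}$ into $\J{\sigma x}B$. The rules
$\forall\mathcal R$ and $\exists\mathcal L$ replace the bound variable by
$h\,\sigma$ for a new eigenvariable $h$. Consequently $\nabla$ commutes with
the propositional connectives, and $\nabla w\exists x.B$ is equivalent to
$\exists h\nabla w.B[h\,w/x]$; likewise for $\forall$. We use $\nabla$ only at
the type $\nm$ of names.

A \emph{basic} predicate is given by clauses $H\defeq B$. The rule
$\pr{def}\mathcal R$ replaces an instance of a head by the corresponding
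body. The rule $\pr{def}\mathcal L$ analyses an atomic hypothesis. It has one
premise for each clause and each member $\theta$ of a complete set of
unifiers (CSU) of the hypothesis and the head, the variables of the clause
being raised over the local signature. In that premise the body replaces the
hypothesis and $\theta$ is applied to the sequent. Equality is defined by
$x=x\defeq\top$.

An inductive predicate $p\,\bar x\defmu B\,p\,\bar x$ can be unfolded on the
right, and a co-inductive one $p\,\bar x\defnu B\,p\,\bar x$ on the left.
Their other rules use a closed \emph{invariant} $S$:
\[
\frac{\bar x;B\,S\,\bar x\vdash S\,\bar x\quad
      \Sigma;\J\sigma{S\,\bar t},\Gamma\vdash\mathcal C}
     {\Sigma;\J\sigma{p\,\bar t},\Gamma\vdash\mathcal C}\,\mu\mathcal L
\qquad
\frac{\Sigma;\Gamma\vdash\J\sigma{S\,\bar t}\quad
      \bar x;S\,\bar x\vdash B\,S\,\bar x}
     {\Sigma;\Gamma\vdash\J\sigma{p\,\bar t}}\,\nu\mathcal R.
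\]
The remaining unfoldings are derivable. Definitions are stratified, and we
use the following consequence. The predicates form a well-ordered sequence of
blocks. The bodies in a block mention only that block and earlier ones, and
never mention that block to the left of an implication. Each (co-)inductive
predicate is a block by itself. Derivations may use auxiliary types,
constants and stratified definitions.\footnote{Some presentations require the
invariant in $\nu\mathcal R$ to have level at most that of $p$. Our
co-inductive invariants do not mention the bisimilarity predicates, so this
can be arranged by giving those predicates a high level.}

A \emph{theory} $\Tscr$ is a set of closed formulas. A derivation from
$\Tscr$ may use the initial sequents $\Sigma;\Gamma\vdash\J\sigma F$, for
$F\in\Tscr$ and any $\sigma$. Derivations are well-founded trees. A CSU can be
infinite, so a derivation can be infinite too (see also \cite{MM00,TMo}). We
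write $\Tscr\vdash F$ if the universal closure of $F$ has a derivation from
$\Tscr$, and $\Tscr\fin F$ if it has a finite one.

\paragraph{Arithmetic.}
Let $\iota$ be a type with constructors $0$ and $\suc$, and let $\pr{nat}$ be
the inductive predicate of numerals. The graph of each primitive recursive
function is an inductive Horn predicate on numbers, provably total and
single-valued. Induction over $\pr{nat}$ holds for all formulas: parameters
and hypotheses are put into the invariant using $\forall$ and $\imp$. Hence
the theorems of Heyting arithmetic (HA), relativized to $\pr{nat}$, have
finite derivations. So do the $\Pi_2$ theorems of Peano arithmetic (PA), since
they are theorems of HA \cite{Fri}. We leave the conditions $\pr{nat}\,k$ on
number variables implicit.

Fix a deterministic universal counter machine $U$ with two exits, numbered
$0$ and $1$. We say that $p$ \emph{returns} $i$ if $U$ reaches exit $i$ on
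input $p$, and write $\pr{Ret}(p,i)$ for the $\Sigma_1$ formula expressing
this. We use two standard properties. First, the sets
$\{p\mid p\text{ returns }i\}$, for $i=0,1$, are recursively inseparable.
Second, for primitive recursive $A_0(\bar x,k)$ and $A_1(\bar x,k)$ there is a
primitive recursive $g$ such that, provably in HA, $g(\bar x)$ searches for
the lexicographically least $(k,i)$ with $A_i(\bar x,k)$, returns that $i$,
and returns nothing if there is no such pair.

\begin{definition}\label{def:axioms}
Let $\pr{ret}\,p\,i\defmu\pr{Ret}(p,i)\lor\nabla w.\,\pr{ret}\,p\,i$. Put
\begin{align*}
\Nscr&=\{\neg\pr{ret}\,p\,0\mid p\text{ is a numeral that does not return }0\},\\
\LLPO&=\forall p.\ \pr{nat}\,p\imp\neg\pr{ret}\,p\,0\lor\neg\pr{ret}\,p\,1 .
\end{align*}
\end{definition}

The second disjunct of $\pr{ret}$ allows a computation to be exhibited under
further $\nabla$-quantifiers. It does not change which programs return which
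values. The members of $\Nscr$ are the \emph{non-termination statements}; they
express the true $\Pi_1$ sentences. The sentence $\LLPO$ is the lesser limited
principle of omniscience for recursive sequences. It is classically true
because no program returns both values.

\section{Some meta-theory of the logic}\label{sec:meta}

The results of this section are proved in Appendix~\ref{app:meta}. The first
is standard \cite{MT,Tiu}. We use it, often silently, to apply lemmas under
$\nabla$.

\begin{proposition}\label{prop:lift}
A derivation of a closed formula $F$ from $\Tscr$ can be lifted to a derivation
of $\J\sigma F$ from $\Tscr$ of the same shape, for every $\sigma$.
\end{proposition}

Hypotheses, unlike theorems, cannot in general be moved under $\nabla$. Call
$F$ \emph{persistent} if $\fin F\imp\nabla w.F$, where $w$ is not free in $F$.
Call an inductive predicate \emph{Horn} if its body is built by $\land$, $\lor$
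and $\exists$ from $\top$, equations, its own atoms and atoms of earlier Horn
predicates.

\begin{proposition}\label{prop:pers}
The following hold with finite derivations.
\begin{enumerate}
\item Equations, their negations and Horn atoms are persistent. Persistent
formulas are closed under $\land$, $\lor$ and $\exists$.
\item If $\pr{nat}\,n$ holds outside $\nabla w$, then $\nabla w$ commutes with
$\forall i<n$ and $\exists i<n$. Hence $\Sigma_1$ formulas are persistent. A
primitive recursive function of numbers given outside $\nabla w$ has the same
value inside.
\item \emph{($\nabla$-induction)} Let $k$ be the only free variable of $\Phi$.
If $\fin\Phi(0)$ and $\fin\Phi(k)\land(\nabla w.\Phi(k))\imp\Phi(k+1)$, then
$\fin\forall k.\,\pr{nat}\,k\imp\Phi(k)$.
\end{enumerate}
\end{proposition}

We have no such result for $\Pi_1$ formulas. The predicate $\pr{ret}$ gives
each of them a weakest persistent strengthening.

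\begin{proposition}\label{prop:star}
\begin{enumerate}
\item $\fin\pr{ret}\,p\,i\eqv\nabla w.\,\pr{ret}\,p\,i$.
\item If $G$ is persistent and $\fin G\imp\neg\pr{Ret}(p,i)$, then
$\fin G\imp\neg\pr{ret}\,p\,i$. The same holds for $\vdash$.
\item For each $\Pi_1$ formula $\varphi(\bar x)$ there is a persistent formula
$\varphi^*(\bar x)$ with $\fin\varphi^*\imp\varphi$, such that
$\fin G\imp\varphi^*$ whenever $G$ is persistent and $\fin G\imp\varphi$. If
$\varphi(\bar m)$ is true, then $\Nscr\fin\varphi^*(\bar m)$.
\item If $\varphi_0,\varphi_1$ are $\Pi_1$ and HA proves that they do not both
have counterexamples, then $\LLPO\fin\varphi_0^*\lor\varphi_1^*$.
\end{enumerate}
\end{proposition}

Infinite derivations make the axioms of Definition~\ref{def:axioms} redundant,
because $\pr{def}\mathcal L$ yields an $\omega$-rule.

\begin{proposition}\label{prop:omega}
$\vdash F$ for every $F\in\Nscr\cup\{\LLPO\}$.
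\end{proposition}

\section{Logical specification of one-step transitions}\label{sec:step}

Processes are given, up to renaming of bound names, by
\[
P::=0\mid\tau.P\mid\bar xy.P\mid x(y).P\mid[x=y]P\mid P+P\mid P|P\mid(x)P\mid{!P}.
\]
As in \cite{TM}, they are identified with terms: $\bar xy.P$ with
$\pr{out}\,x\,y\,P$, $x(y).P$ with $\pr{in}\,x\,(\lambda y.P)$, and $(x)P$ with
$\nu(\lambda x.P)$, also written $\nu x.P$. Actions are built from $\tau$,
$\uparrow$ (output) and $\downarrow$ (input). Figure~\ref{fig:step} recalls
the basic definition of late transitions from \cite[Figures 2 and 5]{TM}. The
arrow $\rightarrow$ is for free actions. The arrow $\rightharpoonup$ is for
bound actions, and its target is an abstraction over a name.

\begin{figure}[t]
\small
\[
\tau.P\one\tau P\defeq\top\qquad
\pr{out}\,X\,Y\,P\one{\uparrow XY}P\defeq\top\qquad
\pr{in}\,X\,F\onep{\downarrow X}F\defeq\top
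\]
\[
\begin{array}{r@{\ \defeq\ }l@{\qquad}r@{\ \defeq\ }l}
[X=X]P\any AR & P\any AR & P+Q\any AR & P\any AR\\
P|Q\one AP'|Q & P\one AP' & P|Q\onep A\lambda n.(Fn|Q) & P\onep AF\\
!P\one AP'|{!P} & P\one AP' & !P\onep A\lambda n.(Fn|{!P}) & P\onep AF
\end{array}
\]
\[
\begin{array}{r@{\ \defeq\ }l}
\nu G\one A\nu G' & \nabla n.\,Gn\one AG'n\\
\nu G\onep A\lambda m.\nu n.G'nm & \nabla n.\,Gn\onep AG'n\\
\nu G\onep{\uparrow X}G' & \nabla n.\,Gn\one{\uparrow Xn}G'n\\
P|Q\one\tau P'|GY & \exists X.\,P\one{\uparrow XY}P'\land Q\onep{\downarrow X}G\\
P|Q\one\tau\nu n.(Fn|Gn) & \exists X.\,P\onep{\uparrow X}F\land Q\onep{\downarrow X}G\\
!P\one\tau(P'|GY)|{!P} & \exists X.\,P\one{\uparrow XY}P'\land P\onep{\downarrow X}G\\
!P\one\tau(\nu n.(Fn|Gn))|{!P} & \exists X.\,P\onep{\uparrow X}F\land P\onep{\downarrow X}G
\end{array}
\]
\caption{Late transitions. Here $\rightsquigarrow$ is either arrow. The mirror
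images of the clauses for $+$ and $|$ are omitted.}
\label{fig:step}
\end{figure}

We need to reason in the logic about all processes at once. A \emph{code of
arity $n$} is the G\"odel number of a process whose free names are among
$[n]=\{0,\dots,n-1\}$. We use de Bruijn indices, so the body of a binder has
arity $n+1$ and its bound name is $0$. In displays we give bound names letters,
always assumed new, and suppress the shifting of indices.

The \emph{symbolic transitions} $c\one{M,\alpha}c'$ of a code, in the style of
\cite{HL,San}, carry a finite set $M$ of equations between names. They are
generated by the following rules and their mirror images.
\begin{itemize}
\item For a prefix $\alpha$, we have $\alpha.c\one{\emptyset,\alpha}c$.
\item If $c\one{M,\alpha}c'$, then $[a=b]c\one{M\cup\{a=b\},\alpha}c'$. Also,
$c+d$, $c|d$ and $!c$ have $(M,\alpha)$-transitions to $c'$, $c'|d$ and
$c'|{!c}$, respectively.
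\item Let $d\one{N,a'(x)}d'$ and $K=M\cup N\cup\{a=a'\}$. If
$c\one{M,\bar ab}c'$, put $r=c'|d'\{b/x\}$. If $c\one{M,\bar a(x)}c'$, put
$r=(x)(c'|d')$. In both cases $c|d\one{K,\tau}r$, and, when $d=c$, also
$!c\one{K,\tau}r|{!c}$.
\item Let $c\one{M,\alpha}c'$, where $M$ equates $y$ with no other name, and
let $M^-=M\setminus\{y=y\}$. If $y$ is not in $\alpha$, then
$(y)c\one{M^-,\alpha}(y)c'$. If $\alpha=\bar ay$ and $a\ne y$, then
$(y)c\one{M^-,\bar a(y)}c'$.
\end{itemize}
A code has finitely many symbolic transitions, and their list is primitive
recursive in the code. Induction on $c$ gives the usual property:
\begin{equation}\label{eq:sym}
\begin{minipage}{0.85\textwidth}
for a name substitution $\theta$, the transitions of $c\theta$ are the
$c\theta\one{\alpha\theta}c'\theta$ such that $c\one{M,\alpha}c'$ and $\theta$
unifies $M$.
\end{minipage}
\end{equation}

In the logic, the free names of a code receive their values from a list $e$ of
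names, whose length is given by a Horn predicate. Its entries $e_0,e_1,\dots$
are arbitrary terms of type $\nm$, and equality between them need not be
decidable. Write $\alpha[e]$ for the action obtained by replacing each free
name $i$ by $e_i$, and $M[e]$ for the bounded formula saying that $e_i=e_j$ for
all $(i=j)\in M$. The next two results are proved in Appendix~\ref{app:step}.

\begin{lemma}\label{lem:den}
There is a persistent formula $\pr{rep}\,c\,e\,P$ for which the following
statements have finite derivations. In them, $e$ is a list of length $n$, and
all variables are quantified inside the logic.
\begin{enumerate}
\item For $c$ of arity $n$ there is exactly one $P$ with $\pr{rep}\,c\,e\,P$. We
denote it by $c[e]$. By persistence it is unchanged under $\nabla$.
\item For $c$ of arity $n+1$ there is an abstraction $c[\bullet\cons e]$ with
$c[\bullet\cons e]\,x=c[x\cons e]$ for all $x$, also under further
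$\nabla$-quantifiers.
\item The map $c\mapsto c[e]$ commutes with the process constructors. A name
$i$ becomes $e_i$, and the body $c'$ of a binder becomes $c'[\bullet\cons e]$.
\item If $c$ has arity $n$, $\theta:[n]\to[m]$, $e'$ has length $m$, and
$e_i=e'_{\theta(i)}$ for all $i<n$, then $c[e]=(c\theta)[e']$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:refl}
There is a finite derivation of the statement that, for all codes $c$ of arity
$n$ and lists $e$ of length $n$,
\begin{align*}
c[e]\one AP'&\ \eqv\ \textstyle\bigvee\,(M[e]\land A=\alpha[e]\land P'=c'[e]),\\
c[e]\onep AF&\ \eqv\ \textstyle\bigvee\,(M[e]\land A=\alpha[e]\land F=c'[\bullet\cons e]).
\end{align*}
The disjunctions are bounded quantifiers over the symbolic transitions
$c\one{M,\alpha}c'$, with $\alpha$ free in the first line and bound in the
second.
\end{proposition}

\section{Logical specifications of strong bisimilarity}\label{sec:bisim}

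We recall the three equivalences \cite{MPW,San,TM}. Bound names of actions are
taken fresh. A symmetric relation is a \emph{late bisimulation} if, whenever it
relates $P$ to $Q$ and $P\one\alpha P'$, there is a transition $Q\one\alpha Q'$
with $P'$ related to $Q'$; for an input $\alpha=x(z)$ we require instead that
$P'\{y/z\}$ be related to $Q'\{y/z\}$ for every $y$. In an \emph{early
bisimulation}, $Q'$ may depend on $y$.

A \emph{distinction} $D$ is a finite symmetric irreflexive relation on names. A
substitution \emph{respects} $D$ if it identifies no pair in $D$. An \emph{open
bisimulation} is a family of symmetric relations $\Sscr_D$ with the following
property. If $P\mathrel{\Sscr_D}Q$, $\theta$ respects $D$ and
$P\theta\one\alpha P'$, then $Q\theta\one\alpha Q'$ for some $Q'$ with
$P'\mathrel{\Sscr_{D'}}Q'$. Here $D'=D\theta$, except that for
$\alpha=\bar x(z)$ it also separates $z$ from $\fn(P\theta,Q\theta,D\theta)$. A
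prefix $\Qscr\bar x$ of $\forall$- and $\nabla$-quantifiers determines the
distinction $D(\Qscr\bar x)$ that separates each $\nabla$-variable from all
earlier variables.

The co-inductive definition of \cite{TM} is
$\pr{lbisim}\,P\,Q\defnu H(P,Q)\land H(Q,P)$, where $H(P,Q)$ is the conjunction
of
\begin{align*}
&\forall A\forall P'.\ P\one AP'\imp\exists Q'.\ Q\one AQ'\land\pr{lbisim}\,P'\,Q',\\
&\forall X\forall F.\ P\onep{\downarrow X}F\imp\exists G.\ Q\onep{\downarrow X}G
  \land\forall w.\,\pr{lbisim}\,(Fw)\,(Gw),\\
&\forall X\forall F.\ P\onep{\uparrow X}F\imp\exists G.\ Q\onep{\uparrow X}G
  \land\nabla w.\,\pr{lbisim}\,(Fw)\,(Gw).
\end{align*}
The predicate $\pr{ebisim}$ is defined in the same way, with $\forall w$ placed
before $\exists G$ in the second line.

\begin{definition}
A \emph{specification} of kind late, early or open is, respectively, a closed
formula
\[
\nabla\bar x.\,\pr{lbisim}\,P\,Q,\qquad
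\nabla\bar x.\,\pr{ebisim}\,P\,Q,\qquad
\Qscr\bar x.\,(\tr D\imp\pr{lbisim}\,P\,Q),
\]
where $P,Q$ are processes and $\tr D$ is the conjunction of the formulas
$x\neq y$ for $(x,y)\in D$. A bisimulation of the same kind \emph{witnesses} the
specification if it relates $P$ and $Q$, at the index $D\cup D(\Qscr\bar x)$ in
the open case. A specification is \emph{true} if it has a witness. The theory
$\Escr_\kappa$ is empty if the kind $\kappa$ is open, and is
$\{\forall x\forall y.\,x=y\lor x\ne y\}$, at type $\nm$, otherwise.
\end{definition}

In \cite{TM}, excluded middle on names is assumed under finitely many
$\nabla$-prefixes. A replicated process can extrude unboundedly many names, so
we take it as an axiom, available under every local signature.

\begin{theorem}\label{thm:adequacy}
Let $F$ be a specification of kind $\kappa$, for arbitrary processes with
replication. The following are equivalent:
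\begin{enumerate}
\item $F$ is true;
\item $\Escr_\kappa\vdash F$;
\item $\Escr_\kappa\cup\Nscr\cup\{\LLPO\}\fin F$.
\end{enumerate}
\end{theorem}

In particular, $P$ and $Q$ are open bisimilar if and only if
$\forall\bar x.\,\pr{lbisim}\,P\,Q$ is derivable in Linc with no axioms. The
additional axioms in item 3 cannot be weakened.

\begin{theorem}\label{thm:exact}
Let $\kappa$ be any of the three kinds and let $\Tscr\supseteq\Escr_\kappa$ be
any theory. Then $\Tscr\fin F$ for all true specifications $F$ of kind $\kappa$
if and only if $\Tscr\fin G$ for all $G\in\Nscr\cup\{\LLPO\}$.
\end{theorem}

\begin{example}\label{ex:gadget}
For $I\subseteq\{0,1\}$, let $X_I(p)$ run the program $p$ and emit a signal if
it returns a member of $I$. Consider
\[
\tau.X_{\{0,1\}}(p)+\tau.X_\emptyset(p)
\qquad\text{and}\qquad
\tau.X_{\{0\}}(p)+\tau.X_{\{1\}}(p).
\]
If $p$ does not return $1$, the summands match in the order written. If $p$ does
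not return $0$, they match in the opposite order. So the two sums are always
bisimilar. But to answer the first $\tau$-move one must name a value that $p$
does not return, and this is an instance of $\LLPO$.
\end{example}

Without $\LLPO$, finite derivations capture an effective form of bisimilarity.
An open bisimulation is called r.e.\ if its set of triples $(D,P,Q)$ is r.e.

\begin{theorem}\label{thm:effective}
For a specification $F$ of kind $\kappa$, the following are equivalent:
\begin{enumerate}
\item $F$ is witnessed by an r.e.\ bisimulation;
\item $F$ has a finite derivation from $\Escr_\kappa$ and one true $\Pi_2$
sentence;
\item $F$ has a finite derivation from $\Escr_\kappa$, $\Nscr$ and the true
$\Pi_2$ sentences.
\end{enumerate}
There is a pair of processes, with one free name, whose specifications of all
three kinds are true and fail these conditions.
\end{theorem}

So ``$\vdash$'' cannot be replaced by ``$\fin$'' in
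Theorem~\ref{thm:adequacy}(2), whatever auxiliary definitions and invariants are
used. For many processes it can be. Let $\equiv$ be the congruence generated by
the commutative monoid laws for $|$ and $0$ and by $(x)0\equiv0$,
$(x)(y)P\equiv(y)(x)P$, and $(x)(P|Q)\equiv P|(x)Q$ for $x\notin\fn(P)$. Call a
process \emph{finite-state} if the processes reachable from it by transitions and
substitutions are finite in number up to $\equiv$ and injective renaming.

\begin{corollary}\label{cor:pa}
Let $F$ be a specification of kind $\kappa$. If PA proves that some $\Sigma_1$
formula defines a bisimulation witnessing $F$, then $\Escr_\kappa\fin F$. In
particular, for finite-state processes, $F$ is true if and only if
$\Escr_\kappa\fin F$.
\end{corollary}

Soundness is proved in Appendix~\ref{app:sound}, completeness in
Appendix~\ref{app:complete}, and the necessity of the axioms in
Appendix~\ref{app:nec}.

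\section{Related and future work}\label{sec:related}

The specifications and their adequacy for finite processes are due to Tiu and
Miller \cite{TM}. Late bisimulation with replication is treated in Linc in
\cite{Tiu}, and we claim no novelty for the soundness of $\Escr_\kappa\vdash F$ in
that case. Later work has mechanized parts of the theory of replicated processes,
such as up-to techniques in Abella \cite{CCM} and barbed similarity in Beluga
\cite{TCM}. Ahn, Horne and Tiu \cite{AHT} characterize open bisimilarity, also
with replication, by an intuitionistic modal logic. Their completeness theorem
produces formulas that distinguish non-bisimilar processes, whereas ours produces
derivations of bisimilarity. We know of no earlier completeness theorem for the
specifications of \cite{TM} beyond finite processes.

Several of our tools come from elsewhere. The weak interaction between $\nabla$
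and induction in Linc is discussed by Baelde \cite{Bae}, and is a motivation for
the logic $\mathcal G$ \cite{GMN}. We work around it by adapting the explicit
encoding of eigenvariables of McDowell and Miller \cite{MM02}. Our soundness proof
combines Kripke forcing with the slash of Kleene and Aczel (see \cite{TvD}). The
equation behind Proposition~\ref{prop:omega} is the familiar one used to represent
numerals in second-order unification \cite{Gol}. The passage from finite
approximants to a bisimulation is the argument of Hennessy and Milner \cite{HM}.
Veltri \cite{Vel} found that LLPO governs a related limit construction for the
finite powerset functor in type theory. Example~\ref{ex:gadget} uses a standard
disjunction gadget from bisimulation games (see \cite{JS}).

Our results concern strong bisimilarity and the logic Linc. We have not treated
weak bisimilarity. Nor have we proved Theorem~\ref{thm:effective} for
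$\mathcal G$, which would require a model validating its structural rules for
$\nabla$.

\section{Conclusion}

The specifications of \cite{TM} remain adequate when replication is added. For
finite processes, the only non-constructive principle they involve is excluded
middle on names, which accounts for the difference between late and open
bisimilarity. Replication brings in exactly one more, LLPO, and it does so for all
three equivalences. Once true arithmetical statements of low complexity are
granted, that principle accounts for the difference between having a bisimulation
and having a recursively enumerable one.

\appendix

\section{Proofs of the meta-theoretic properties}\label{app:meta}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Prefix $\sigma$ to every local signature and replace each eigenvariable $h$ by
$h'\sigma$. Leave unchanged the derivations of the premises of $\mu\mathcal L$ and
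$\nu\mathcal R$ that verify the invariant. Each rule instance remains a rule
instance. For $\pr{def}\mathcal L$, a unifier of the raised problem amounts to a
unifier of the original one in which $\sigma$ may occur as free variables, so
raising a CSU gives a CSU.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pers}]
(1) The rules for equality give $\forall a\forall b.\ a=b\eqv\nabla w.\,a=b$. This
covers equations and their negations. Closure under $\land$, $\lor$ and $\exists$
is immediate. For a Horn predicate $p$, apply $\mu\mathcal L$ with the invariant
$\lambda\bar x.\nabla w.\,p\,\bar x$. The closure properties move the whole body
under $\nabla w$, where it is folded.

(2) Use induction on $n$. Inside and outside $\nabla w$, a quantifier over $i<n+1$
splits into one over $i<n$ and the instance $i=n$. The graph of a primitive
recursive function is persistent by (1), and single-valued under $\nabla w$ by
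Proposition~\ref{prop:lift}.

(3) Define
\[
\pr{deep}\,k\defmu k=0\lor\exists j.\ k=\suc j\land\pr{deep}\,j\land\nabla w.\,\pr{deep}\,j.
\]
This predicate is persistent, by the invariant $\lambda k.\nabla v.\,\pr{deep}\,k$.
Indeed, in the successor case the hypotheses are $\nabla v.\,\pr{deep}\,j$ and
$\nabla w\nabla v.\,\pr{deep}\,j$. Both quantifiers are vacuous, so the second
hypothesis is $\alpha$-equivalent to $\nabla v\nabla w.\,\pr{deep}\,j$, and we
obtain $\nabla v.\,\pr{deep}\,(\suc j)$. Ordinary induction now gives
$\pr{nat}\,k\imp\pr{deep}\,k$. Finally, apply $\mu\mathcal L$ to $\pr{deep}\,k$
with the invariant $\lambda k.\,\pr{nat}\,k\land\Phi(k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
(1) From right to left, fold the definition. For the converse use the invariant
$\lambda p\lambda i.\nabla w.\,\pr{ret}\,p\,i$. In the first case $\pr{Ret}$ is
persistent. In the second, fold the definition under the outer $\nabla$.

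(2) Quantify the other free variables of $G$ existentially, obtaining a persistent
$G'(p,i)$. Apply $\mu\mathcal L$ with the invariant $\lambda p\lambda i.\neg G'$.
The case $\pr{Ret}(p,i)$ is the assumption. In the other case we have
$\nabla w.\neg G'$. Then $G'$ would give $\nabla w.G'$ and hence $\bot$.

(3) Let $g(\bar x)$ search for a counterexample to $\varphi(\bar x)$ and return $0$
on finding one. Put
$\varphi^*=\exists p.\ p=g(\bar x)\land\neg\pr{ret}\,p\,0$. HA proves
$\varphi\eqv\neg\pr{Ret}(g(\bar x),0)$, so the claims follow from (1), (2) and the
definition of $\Nscr$.

(4) Let $g(\bar x)$ search for a counterexample to either formula and return its
index. By the hypothesis, HA proves $\neg\pr{Ret}(g(\bar x),i)\imp\varphi_i$. Thus
the persistent formula $\neg\pr{ret}\,(g(\bar x))\,i$ implies $\varphi_i$, and so
it implies $\varphi_i^*$. Apply $\LLPO$ to $g(\bar x)$.
\end{proof}

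\begin{proof}[Proof of Proposition~\ref{prop:omega}]
For $f:\iota\to\iota$, let $C(f)$ be the equation
$\lambda x.f(\suc x)=\lambda x.\suc(fx)$. Its solutions are the terms
$\lambda x.\suc^nx$. To see this, write a solution as $\lambda x.\suc^nt$, where
$t$ is normal and does not begin with $\suc$. The equation gives
$t[\suc x/x]=\suc t$, which forces $t=x$. These substitutions therefore form a CSU.

Induction on $k$ proves $\pr{nat}\,k\imp\exists f.\,C(f)\land k=f\,0$, with the
witnesses $\lambda x.x$ and $\lambda x.\suc(fx)$. Applying $\pr{def}\mathcal L$ to
$C(f)$, we can derive $\forall k.\,\pr{nat}\,k\imp\Phi(k)$ from derivations of
$\Phi(n)$ for all numerals $n$.

Suppose that $p$ does not return $i$. For each $n$, computation refutes that it
does so in $n$ steps. Hence $\vdash\neg\pr{Ret}(p,i)$, and
$\vdash\neg\pr{ret}\,p\,i$ by Proposition~\ref{prop:star}(2). This gives $\Nscr$.
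It also gives every numerical instance of $\LLPO$, and hence $\LLPO$.
\end{proof}

\section{Properties of one-step transitions}\label{app:step}

All reasoning in this appendix is by finite derivations without axioms.

\subsection{Decoding without $\nabla$}

To make $\pr{rep}$ persistent, we define it by Horn clauses that traverse binders
without a quantifier. Terms are abstracted over a variable $f:\iota\to\nm$, and the
name bound at depth $k$ is represented by $f\,k$. The predicate $\pr{at}$ looks up
an entry of a list:
\[
\pr{at}\,0\,(\lambda f.uf\cons ef)\,u,\qquad
\pr{at}\,(\suc i)\,(\lambda f.vf\cons ef)\,u\ \Leftarrow\ \pr{at}\,i\,e\,u .
\]
The predicate $\pr{dec}$ has one clause for each process constructor. For output and
restriction these are
\begin{align*}
&\pr{dec}\,k\,(\bar\imath j.c)\,e\,(\lambda f.\pr{out}\,(uf)\,(vf)\,(Ff))
 \ \Leftarrow\ \pr{at}\,i\,e\,u\land\pr{at}\,j\,e\,v\land\pr{dec}\,k\,c\,e\,F,\\
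&\pr{dec}\,k\,(\nu c)\,e\,(\lambda f.\nu(Gf))
 \ \Leftarrow\ \pr{dec}\,(\suc k)\,c\,(\lambda f.fk\cons ef)\,(\lambda f.Gf(fk)).
\end{align*}
The other clauses treat each name argument, process argument and abstraction in the
same way. Matching a code against a constructor abbreviates primitive recursive
conditions in the body. Both predicates are inductive and Horn. Put
\[
\pr{rep}\,c\,e\,P\ =\ \pr{dec}\,0\,c\,(\lambda f.e)\,(\lambda f.P).
\]
If $i$ is less than the length of $e$, induction on $i$ shows that
$\pr{at}\,i\,(\lambda f.e)\,u$ holds for exactly one $u$, and that $u$ is a constant
function. Its value is $e_i$.

For a term $t$ taking a name and then $f$ as arguments, write
\[
\widehat t=\lambda f.\ t\,(f\,0)\,(\lambda i.f(\suc i)).
\]
On a long normal form $\lambda x\lambda f.r$, this operation replaces $x$ by $f\,0$
and, recursively, each $f\,r'$ by $f(\suc r')$. It is injective on normal forms, it
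commutes with substitution, and it preserves the head symbol of a process or a list.
Thus $\widehat u=\widehat v$ has the same unifiers as $u=v$. Also, an equation such as
$\widehat H=\lambda f.\nu(G_1f)$, with $H$ and $G_1$ variables, has the most general
unifier $H\mapsto\lambda x\lambda f.\nu(Gxf)$, $G_1\mapsto\widehat G$. The same holds
for the other constructors. So $\pr{def}\mathcal L$ applies to these equations with a
single premise.

\begin{lemma}\label{lem:shift}
For all codes $c$ and all $k,e,H$:
\begin{enumerate}
\item[(a)] $(\nabla x.\,\pr{dec}\,k\,c\,(ex)\,(Hx))\imp
 \pr{dec}\,(\suc k)\,c\,\widehat e\,\widehat H$;
\item[(b)] $\pr{dec}\,(\suc k)\,c\,\widehat e\,\widehat H\imp
 \forall x.\,\pr{dec}\,k\,c\,(ex)\,(Hx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $\nabla x.\,\pr{at}\,i\,(ex)\,(ux)$ implies
$\pr{at}\,i\,\widehat e\,\widehat u$, which implies
$\forall x.\,\pr{at}\,i\,(ex)\,(ux)$. Both follow by induction on $i$ and unfolding.
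The second uses the unifiers just described, including injectivity when $i=0$.

We prove (a) and (b) by ordinary induction on the size of $c$, for all $k,e,H$. By
Proposition~\ref{prop:pers}(2), $c$ has the same constructor and components inside
and outside $\nabla x$. Let $c=\nu c'$. In both parts, unfolding the hypothesis gives
$H=\lambda x\lambda f.\nu(Gxf)$. Put
\[
e'=\lambda x\lambda f.\,fk\cons exf,\qquad H'=\lambda x\lambda f.\,Gxf(fk).
\]
Then $\widehat{e'}=\lambda f.\,f(\suc k)\cons\widehat ef$ and
$\widehat{H'}=\lambda f.\,\widehat Gf(f(\suc k))$. Therefore
$\pr{dec}\,k\,c\,(ex)\,(Hx)$ unfolds to $\pr{dec}\,(\suc k)\,c'\,(e'x)\,(H'x)$, and
$\pr{dec}\,(\suc k)\,c\,\widehat e\,\widehat H$ unfolds to
$\pr{dec}\,(\suc\suc k)\,c'\,\widehat{e'}\,\widehat{H'}$. The induction hypothesis
relates these two formulas as required.

For any other constructor, unfolding again shows that $H$ begins with it. Name
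arguments are handled by the facts about $\pr{at}$, process arguments by the induction
hypothesis with the same $k$ and $e$, and the body of an input as above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:den}]
Unfolding shows that $\pr{rep}$ decomposes along every constructor without a binder,
since the components of a term not containing $f$ do not contain $f$. For restriction,
$\pr{rep}\,(\nu c)\,e\,P$ unfolds to
\[
\exists G.\ P=\nu G\land
\pr{dec}\,(\suc0)\,c\,(\lambda f.f0\cons e)\,(\lambda f.G(f0)).
\]
By Lemma~\ref{lem:shift}(b), the second conjunct implies
$\forall x.\,\pr{rep}\,c\,(x\cons e)\,(Gx)$. That conjunct is persistent, so this
consequence also holds under further $\nabla$-quantifiers, where $x$ can be
instantiated by a $\nabla$-variable. With Lemma~\ref{lem:shift}(a) we get
\begin{equation}\label{eq:nu}
\pr{rep}\,(\nu c)\,e\,P\ \eqv\ \exists G.\ P=\nu G\land
\nabla x.\,\pr{rep}\,c\,(x\cons e)\,(Gx).
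\end{equation}
The same equivalence holds for input, with $\pr{in}\,e_i\,G$ in place of $\nu G$.

Part 1 follows by $\nabla$-induction on the size of $c$. At a binder, the hypotheses
on $c$ and $e$ are persistent, so the induction hypothesis under $\nabla x$ provides
$G$. It is unique because $\nabla x.\,Gx=G'x$ implies $G=G'$. We define
$c[\bullet\cons e]$ to be this $G$. Parts 2 and 3 have then been shown. Part 4 is
another $\nabla$-induction. At a binder, use \eqref{eq:nu} and apply the hypothesis
under $\nabla x$ to $x\cons e$, $x\cons e'$ and the extension of $\theta$ that fixes
the bound name. The assumption relating $e$ and $e'$ is persistent by
Proposition~\ref{prop:pers}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:refl}}

We prove both equivalences together by $\nabla$-induction on the size of the code.
By Lemma~\ref{lem:den}(3), the code and its value have the same constructor. Unfolding
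a transition of the value gives the disjunction of the clauses of
Figure~\ref{fig:step} for that constructor. We apply the induction hypothesis to their
bodies and check that each clause yields the corresponding symbolic rule. Two
abstractions are equal if they agree on a $\nabla$-variable, so equations between
continuations can be checked with Lemma~\ref{lem:den}(2--4).

\emph{Nil, prefixes, sum and match.} These are immediate. The head of the match clause
contributes the equation $e_a=e_b$.

\emph{Parallel composition and replication.} For a free action of one component, use
Lemma~\ref{lem:den}(3). For a bound action we need
$\lambda x.(c'[\bullet\cons e]\,x\mid d[e])=(c'|d)[\bullet\cons e]$, where $d$ is
shifted on the right. This follows under $\nabla x$ from Lemma~\ref{lem:den}(4). In a
communication, $\exists X.\,X=e_a\land X=e_{a'}$ contributes $e_a=e_{a'}$. The
continuations are
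\begin{align*}
c'[e]\mid d'[\bullet\cons e]\,e_b&=c'[e]\mid d'[e_b\cons e]=(c'|d'\{b/x\})[e],\\
\nu x.(c'[\bullet\cons e]\,x\mid d'[\bullet\cons e]\,x)&=((x)(c'|d'))[e].
\end{align*}
The clauses for $!c$ use the same equations, and their bodies mention only $c$.

\emph{Restriction.} Let the code be $(y)c$, with value $\nu G$. Under $\nabla y$ we
have $Gy=c[y\cons e]$, and the induction hypothesis applies. By
Proposition~\ref{prop:pers}(2), the disjunction over the transitions
$c\one{M,\alpha}c'$ moves outside $\nabla y$. The entries of $e$ do not depend on $y$.
Hence $\nabla y.\,M[y\cons e]$ holds if and only if $M$ equates $y$ with no other name
and $M^-[e]$ holds. Similarly, $\nabla y.\,A=\alpha[y\cons e]$ holds if and only if $y$
is not in $\alpha$ and $A=\alpha[e]$. And $\nabla y.\,{\uparrow}Xy=\alpha[y\cons e]$
holds if and only if $\alpha=\bar ay$ with $a\ne y$ and $X=e_a$. These are the
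conditions of the symbolic rules.

In the first and third clauses for $\nu$, the continuation satisfies
$\nabla y.\,G'y=c'[y\cons e]$, that is, $G'=c'[\bullet\cons e]$, as required. In the
second it satisfies $\nabla y.\,G'y=c'[\bullet\cons y\cons e]$. This holds for exactly
one $G'$, the one with $((y)(m)c')[e]=\nu y.\nu m.G'ym$. Two uses of
Lemma~\ref{lem:den}(2) give $G'ym=c'[m\cons y\cons e]$ for all $y$ and $m$, under any
further $\nabla$-quantifiers. Use this under $\nabla m\nabla y$, and exchange the first
two indices by Lemma~\ref{lem:den}(4). We obtain
$\lambda m.\nu y.G'ym=((y)c')[\bullet\cons e]$, where $\bullet$ now stands for $m$.
\qed

\section{Soundness of the specifications}\label{app:sound}

\subsection{A forcing relation}

Fix a countable set $V$ with infinitely many variables of each type. Judgments now have
their free variables in $V$. An \emph{apartness} is a judgment $\J\sigma{s\ne t}$ in
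which $s$ and $t$ are different normal terms of type $\nm$. We use two frames.
\begin{itemize}
\item In the \emph{open frame}, a world is a finite set $\Delta$ of apartnesses. A
substitution $\theta$ is an arrow from $\Delta$ to $\Delta\theta$ whenever
$\Delta\theta$ is a world.
\item The \emph{ground frame} has one world, the set of all apartnesses, and only the
identity arrow.
\end{itemize}
We also use two notions of certification. In the \emph{trivial} one, every judgment is
certified at every world. The other depends on a finite theory $\Ascr$. Call a
derivation from $\Ascr$ \emph{elementary} if it does not use $\pr{def}\mathcal L$. A
judgment $\mathcal C$ is \emph{$\Ascr$-certified} at $\Delta$ if
$\Sigma;\Delta_0\vdash\mathcal C$ has an elementary derivation, for some finite
$\Sigma\subseteq V$ and $\Delta_0\subseteq\Delta$. Elementary derivations over a finite
set of definitions are finite and can be enumerated. They are closed under substitution
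and lifting.

Given a frame and a certification, define $\Delta\Vdash\J\sigma B$ as follows. The
constant $\top$ is forced and $\bot$ is not. The connectives $\land$, $\lor$ and
$\exists$ are read at the current world, with witnesses ranging over terms over $V$ and
$\sigma$. The judgment $\J\sigma{\nabla x.B}$ is forced when $\J{\sigma x}B$ is. Further:
\begin{itemize}
\item $\J\sigma{B\imp C}$ is forced at $\Delta$ if it is certified there and, for every
arrow $\theta$ from $\Delta$, $\Delta\theta\Vdash\J\sigma{B\theta}$ implies
$\Delta\theta\Vdash\J\sigma{C\theta}$.
\item $\J\sigma{\forall x.B}$ is forced at $\Delta$ if it is certified there and
$\Delta\theta\Vdash\J\sigma{B\theta[t/x]}$ for every arrow $\theta$ from $\Delta$ and
every term $t$ over $V$ and $\sigma$.
\end{itemize}
Atoms are interpreted block by block, by sets of pairs (world, atomic judgment) that are
closed under arrows. Forcing of a body is monotone in the interpretation of its block,
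by stratification. A basic or inductive block receives the least set containing every
atom that has a forced body. A co-inductive predicate receives the greatest set $X$ of
certified atoms whose bodies are forced when the predicate is read as $X$.

Forcing is preserved by arrows. Every forced judgment is certified. This follows by
induction on blocks and formulas, using the right rules; for a least fixed point, note
that an atom with a certified body is certified. An equation is forced exactly when its
two sides are the same term. Hence each world forces its own members.

An \emph{instance} of a sequent is obtained by choosing a list $\sigma_0$, replacing the
eigenvariables by terms over $V$ and $\sigma_0$, and prefixing $\sigma_0$ to all local
signatures. The sequent is \emph{valid} if, in every instance and at every world, the
conclusion is forced whenever the hypotheses are.

\begin{lemma}\label{lem:valid}
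Suppose that the axioms used in a derivation are forced at all worlds and local
signatures. For $\Ascr$-certification, suppose also that every sequent in the derivation
has an elementary derivation. Then every sequent in it is valid.
\end{lemma}

\begin{proof}
We use induction on the well-founded derivation. If the hypotheses of an instance are
forced, they are certified, and so is its conclusion, by lifting, substitution and cut.
This supplies the certificates needed for ${\imp}\mathcal R$ and $\forall\mathcal R$.
The logical rules are then checked as for Kripke models. In $\forall\mathcal R$ and
$\exists\mathcal L$, a term $t$ over $V,\sigma_0,\sigma$ is represented by instantiating
the new eigenvariable with $\lambda\sigma.t$.

The rule $\pr{def}\mathcal R$ and the unfolding rules hold by construction. For
$\pr{def}\mathcal L$, a forced atom is an instance of a head whose body is forced. The
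given instantiation therefore extends to a unifier of the hypothesis and the raised head,
with $\sigma_0$ read as free variables. This unifier factors through a member of the CSU,
and the validity of that premise applies.

For the two remaining rules we use the following observation. Suppose that a predicate
placeholder occurs in $K[\cdot]$ only strictly positively, and that $S'\,\bar t$ is forced
whenever $S\,\bar t$ is. For $\Ascr$-certification, suppose also that
$\forall\bar x.\,S\,\bar x\imp S'\,\bar x$ has an elementary derivation. Then $K[S']$ is
forced whenever $K[S]$ is. This follows by induction on $K$. The certificates transfer
because $K[S]\imp K[S']$ has an elementary derivation, by the same induction. The
observation also applies when one of $S,S'$ is the predicate being defined, read as a
given set $X$.

For $\mu\mathcal L$, let $X$ consist of the forced atoms $\J\sigma{p\,\bar t}$ for which
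$\J\sigma{S\,\bar t}$ is forced at the same world. The first premise makes $p\imp S$
derivable, elementarily when required. Suppose that $B\,p\,\bar t$ is forced with $p$ read
as $X$. Then $p\,\bar t$ is forced, by monotonicity. Also $B\,S\,\bar t$ is forced, by the
observation, and so is $S\,\bar t$, by validity of the first premise. Thus $X$ contains the
least fixed point, and the second premise gives the conclusion.

For $\nu\mathcal R$, let $X$ consist of the atoms $\J\sigma{p\,\bar t}$ for which
$\J\sigma{S\,\bar t}$ is forced. They are certified, since $S\imp p$ is derivable,
elementarily when required. For each of them, $B\,S\,\bar t$ is forced by validity of the
second premise. By the observation, $B\,p\,\bar t$ is forced with $p$ read as $X$. So $X$ is
contained in the greatest fixed point.
\end{proof}

\begin{lemma}\label{lem:ax}
Under trivial certification, $\LLPO$, the members of $\Nscr$ and the true $\Pi_2$ sentences
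are forced everywhere, and excluded middle on names is forced in the ground frame. Under
$\Ascr$-certification the same holds, with the exception of $\LLPO$, for those of these
formulas that belong to $\Ascr$.
\end{lemma}

\begin{proof}
Atoms of $\pr{nat}$, of the graph predicates and of $\pr{ret}$ are forced exactly when their
arguments are numerals of which they are true. We take a $\Pi_2$ sentence in the form
$\forall x.\,\pr{nat}\,x\imp\exists y.\,\pr{nat}\,y\land R$, with $R$ a graph atom. The claims
about arithmetical axioms can now be read off from the forcing clauses. In the ground frame,
two terms of type $\nm$ are either the same or form an apartness of the world. Except in the
case of $\LLPO$, the remaining certificates are for instances of the axiom itself, and are
obtained by $\forall\mathcal L$ and cut.
\end{proof}

\subsection{From forcing to bisimulation}

We use the open frame for open specifications and the ground frame for the others.

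\begin{lemma}\label{lem:extract}
A specification forced at every world has a witness. If $\Vdash$ is r.e., it has an r.e.\
witness.
\end{lemma}

\begin{proof}
Let $\rho$ map the free names of $P$ injectively to terms of type $\nm$. The forced
transitions of $P\rho$ are exactly the $\rho$-images of the transitions of $P$. This follows
by induction on $P$. The clauses only test names for identity, and at a restriction $\rho$
extends injectively by the new local variable. Below, ``$\pr{lbisim}\{P,Q\}$ is forced'' means
that $\pr{lbisim}\,P\,Q$ or $\pr{lbisim}\,Q\,P$ is forced. In either case $H(P,Q)$ is forced.

\emph{Late and early.} Relate $P$ and $Q$ if $\J\sigma{\pr{lbisim}\{P\rho,Q\rho\}}$ is forced
for some $\sigma$ and some injection $\rho$ of $\fn(P,Q)$ into the name variables of $V$ and
$\sigma$. The three conjuncts of $H$ give the three transfer conditions. For a bound output,
extend $\rho$ by the new local variable. For an input of $y$, instantiate $\forall w$ by
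$y\rho$ if $y\in\fn(P,Q)$, and by an unused variable of $V$ otherwise. The argument for
$\pr{ebisim}$ is the same.

\emph{Open.} Given a prefix $\Qscr\bar x$, let $\sigma$ list its $\nabla$-variables. Put
$x^\circ=x$ for a $\nabla$-variable. For a $\forall$-variable put $x^\circ=h_x\sigma_x$, where
$\sigma_x$ lists the $\nabla$-variables before $x$ and the $h_x\in V$ are distinct. Let the
names of $D_0$, $P$ and $Q$ be among $\bar x$. Call $(\Qscr\bar x,D_0,P,Q)$ \emph{accepted} if,
for some choice of the $h_x$,
\[
\Delta\Vdash\J\sigma{\pr{lbisim}\{P^\circ,Q^\circ\}}
\]
for some world $\Delta$ consisting of judgments $\J{\sigma'}{x^\circ\ne y^\circ}$, where
$(x,y)\in D_0$ and $\sigma'$ is an initial segment of $\sigma$ that binds their local variables.
Put $P\mathrel{\Sscr_D}Q$ if there is an accepted tuple $(\Qscr\bar x,D_0,P,Q)$ such that
\begin{equation}\label{eq:dist}
(D_0\cup D(\Qscr\bar x))\cap\fn(P,Q)^2\subseteq D .
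\end{equation}
A forced specification $\Qscr\bar x.(\tr{D_0}\imp\pr{lbisim}\,P\,Q)$ gives an accepted tuple:
evaluate it at the world of all $\J\sigma{x^\circ\ne y^\circ}$ with $(x,y)\in D_0$. It remains
to show that $\Sscr$ is an open bisimulation.

Let $P\mathrel{\Sscr_D}Q$ and let $\theta$ respect $D$. Let $\theta'$ agree with $\theta$ on
$\fn(P,Q)$ and send the other members of $\bar x$ to distinct new names. By \eqref{eq:dist},
$\theta'$ respects $D_0\cup D(\Qscr\bar x)$. Delete from the prefix each variable $x$ that has
the same image as an earlier variable, and let $y_x$ be the earliest such variable. Every deleted
$x$ is a $\forall$-variable. Rename the remaining variables by $\theta'$, obtaining
$\Qscr'\bar y$. The substitution $h_x\mapsto\lambda\sigma_x.\,y_x^\circ$, for the deleted $x$, is
an arrow from $\Delta$ because $\theta'$ respects $D_0$. It shows that
$(\Qscr'\bar y,D_0\theta',P\theta,Q\theta)$ is accepted. Since
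$D(\Qscr'\bar y)\subseteq D(\Qscr\bar x)\theta'$, this tuple satisfies \eqref{eq:dist} for
$D\theta$.

Now let $P\theta\one\alpha P'$, with any bound name $z$ chosen outside $\bar y$. The appropriate
conjunct of $H$ gives $Q\theta\one\alpha Q'$ and an accepted tuple for $P',Q'$. For a free action
its prefix is $\Qscr'\bar y$. For an input it is $\Qscr'\bar y\forall z$, obtained by instantiating
$\forall w$ with $z^\circ$. For a bound output it is $\Qscr'\bar y\nabla z$. Only the last case adds
pairs to the left side of \eqref{eq:dist}. These separate $z$ from names in
$\fn(P\theta,Q\theta)$, so they belong to $D'$.

In all cases the witness is defined from $\Vdash$ by decidable conditions and existential
quantifiers over finite objects. So it is r.e.\ if $\Vdash$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}, $(3)\Rightarrow(2)\Rightarrow(1)$]
The first implication follows from Propositions~\ref{prop:omega} and~\ref{prop:lift}. For the
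second, apply Lemmas~\ref{lem:valid}--\ref{lem:extract} with trivial certification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}, $(2)\Rightarrow(3)\Rightarrow(1)$]
The first implication is trivial. For the second, fix the finite derivation and the finitely many
definitions on which it depends. Let $\Ascr$ contain the axioms it uses and, for each of its
sequents $\Sigma;\J{\sigma_1}{B_1},\dots,\J{\sigma_r}{B_r}\vdash\J\sigma B$, the formula
\[
\textstyle\forall\Sigma.\ \bigwedge_i(\nabla\sigma_i.B_i)\imp\nabla\sigma.B .
\]
The theory $\Ascr$ is finite, and each of these sequents has an elementary derivation from it. Use
$\Ascr$-certification. By Lemmas~\ref{lem:valid} and~\ref{lem:ax}, the sequents are valid. It follows
that all members of $\Ascr$ are forced everywhere, since the certificates required are for instances
of members of $\Ascr$.

Lemma~\ref{lem:valid} now applies to every elementary derivation. So every certified judgment is
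forced. The converse always holds. Thus $\Vdash$ coincides with $\Ascr$-certification and is r.e., and
Lemma~\ref{lem:extract} applies.
\end{proof}

\section{Completeness of the specifications}\label{app:complete}

\subsection{The bisimulation game}

A \emph{position} is a tuple $q=(n,D,c,d)$, where $c$ and $d$ are codes of arity $n$ and $D$ is a
distinction on $[n]$. For the late and early kinds, $D$ is always the full distinction on $[n]$.

An \emph{attack} is a symbolic transition $c\one{M,\alpha}c'$ such that $\theta$ respects $D$. Here
$\theta$ sends each name to the least member of its class in the equivalence relation generated by $M$.
A \emph{defence} is a symbolic transition $d\one{N,\beta}d'$ such that $\theta$ unifies $N$ and
$\beta\theta=\alpha\theta$. The \emph{successors} of the defence are as follows.
\begin{itemize}
\item For a free action: $(n,D\theta,c'\theta,d'\theta)$.
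\item For a bound output: $(n+1,D',c'\theta,d'\theta)$, where $D'$ extends $D\theta$ by separating the
new name from all the others.
\item For an input, in the open game: $(n+1,D\theta,c'\theta,d'\theta)$.
\item For an input with bound name $x$, in the late game: the $n$ positions with codes $c'\{y/x\}$ and
$d'\{y/x\}$, for $y<n$, and the position of arity $n+1$ with codes $c'$ and $d'$.
\end{itemize}
In the early game, an input attack also selects one of these last $n+1$ alternatives, and that one is
the only successor. Attacks on $d$ are symmetric; a successor lists the attacked side first. All these
lists are finite and primitive recursive. A set $W$ of positions is \emph{closed} if every attack at a
member of $W$ has a defence whose successors are all in $W$.

A specification has an evident \emph{initial position} $q_0$. Its arity is the length of the quantifier
prefix, and in the open case its distinction is $D\cup D(\Qscr\bar x)$.

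\begin{lemma}\label{lem:game}
A true specification has a closed set containing $q_0$. If it has an r.e.\ witness, the set can be
chosen r.e.
\end{lemma}

\begin{proof}
Take the positions $(n,D,c,d)$ such that, under some injective naming of $[n]$, the witness relates $c$
and $d$. In the open case, require this at some index contained in $D$. By \eqref{eq:sym}, an attack
gives a transition of $c\theta$, and the answering transition of $d\theta$ comes from a defence. The
definition of bisimulation puts its successors in the set. In the open case, the new index is contained
in the distinction of the successor.
\end{proof}

\begin{lemma}\label{lem:coind}
Let $F$ be a specification of kind $\kappa$, let $\Tscr\supseteq\Escr_\kappa$, and let $W(q)$ be a
persistent formula. Suppose that $W(q_0)$ and the statement that $W$ is closed have finite derivations
from $\Tscr$. Then $\Tscr\fin F$.
\end{lemma}

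\begin{proof}
Let $D[e]$ say that $e_i\neq e_j$ for all $(i,j)\in D$. We apply $\nu\mathcal R$ with the invariant
\[
S\,P\,Q\ =\ \exists n,D,c,d,e.\ W(n,D,c,d)\land|e|=n\land D[e]
\land\pr{rep}\,c\,e\,P\land\pr{rep}\,d\,e\,Q,
\]
where $(n,D,c,d)$ ranges over positions.

For the first premise, introduce the prefix and any hypothesis of $F$. Take $q_0$, and let $e$ list the
quantified names. The inequations of $D(\Qscr\bar x)$ are provable under that prefix, and the others are
assumed. The $\pr{rep}$ formulas are proved by unfolding, and $W(q_0)$ by lifting.

For the second premise, assume $S\,P\,Q$ and consider a transition of $P=c[e]$; transitions of $Q$ are
symmetric. Proposition~\ref{prop:refl} gives $c\one{M,\alpha}c'$ with $M[e]$. Induction on the length of
a chain of equations in $M$ shows that $e_i=e_{\theta(i)}$ for all $i<n$. It is decidable whether
$\theta$ respects $D$, and if it does not, we contradict $D[e]$. So we have an attack, and closure of $W$
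gives a defence $d\one{N,\beta}d'$. The equations $e_i=e_{\theta(i)}$ yield $N[e]$, $\beta[e]=\alpha[e]$
and $(D\theta)[e]$. By Proposition~\ref{prop:refl}, $Q$ has the corresponding transition. By
Lemma~\ref{lem:den}(4), applying $\theta$ to $c'$ and $d'$ does not change their values. We must prove
$S$ of the continuations.

For a free action, use the successor and the list $e$. For an input in the open game, use the successor
and $w\cons e$, where $w$ is the universally quantified name; Lemma~\ref{lem:den}(2) gives the
$\pr{rep}$ formulas.

For a bound output, we work under $\nabla w$. The formula $W$ at the successor, the inequations
$(D\theta)[e]$ and the arithmetical conditions are persistent. The new inequations $w\ne e_i$ are
provable. Again use $w\cons e$ and Lemma~\ref{lem:den}(2).

For an input in the late game, $\theta$ is the identity. Excluded middle on names and induction on $n$
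show that either $w=e_y$ for some $y<n$, or $w\neq e_y$ for all $y<n$. In the first case
$c'[w\cons e]=(c'\{y/x\})[e]$, and likewise for $d'$, so we use that successor and $e$. In the second we
use the successor of arity $n+1$ and $w\cons e$. In the early game, make this case distinction first, and
then ask for a defence to the resulting attack.
\end{proof}

\subsection{Choosing the closed set}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}, $(1)\Rightarrow(3)$]
Let $\pr{surv}(0,q)$ be true. Let $\pr{surv}(k+1,q)$ say that every attack at $q$ has a defence whose
successors all satisfy $\pr{surv}(k,\cdot)$. This predicate is primitive recursive, and HA proves
$\pr{surv}(k+1,q)\imp\pr{surv}(k,q)$. Put
\[
\pr{Safe}(q)=\forall k.\,\pr{surv}(k,q),\qquad W(q)=\pr{Safe}^*(q).
\]
By Lemma~\ref{lem:game}, $\pr{Safe}(q_0)$ is true. By Proposition~\ref{prop:star}(3), $W$ is persistent
and $\Nscr\fin W(q_0)$. By Lemma~\ref{lem:coind} it suffices to derive from $\LLPO$ that $W$ is closed.

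Assume $W(q)$ and fix an attack. Number its defences $0,\dots,m-1$. We have $m\ge1$ by $\pr{surv}(1,q)$.
Let $\pr{ok}(j,k)$ say that all successors of defence $j$ satisfy $\pr{surv}(k,\cdot)$. Consider the
$\Pi_1$ formulas
\[
\varphi(j,i)=\forall k.\ \pr{ok}(i,k)\imp\pr{ok}(j,k),\qquad
\psi(j,r)=\forall k\,\forall i<r.\ \pr{ok}(i,k)\imp\pr{ok}(j,k).
\]
Since $\pr{ok}$ is decreasing in $k$, HA proves that $\varphi(j,i)$ and $\varphi(i,j)$ do not both have
counterexamples. Proposition~\ref{prop:star}(4) gives $\varphi^*(j,i)\lor\varphi^*(i,j)$.

We show $\exists j<r.\,\psi^*(j,r)$ for $1\le r\le m$, by induction on $r$. HA proves $\psi(0,1)$, so
$\psi^*(0,1)$ holds. Suppose $\psi^*(j,r)$ and $r<m$. Its conjunction with $\varphi^*(j,r)$ implies
$\psi(j,r+1)$, and its conjunction with $\varphi^*(r,j)$ implies $\psi(r,r+1)$. Both conjunctions are
persistent, so they imply the starred conclusions, by Proposition~\ref{prop:star}(3).

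Take $j<m$ with $\psi^*(j,m)$, and let $q'$ be a successor of defence $j$. For each $k$,
$\pr{surv}(k+1,q)$ gives $\pr{ok}(i,k)$ for some $i<m$, hence $\pr{ok}(j,k)$, hence $\pr{surv}(k,q')$.
Thus $\pr{Safe}(q')$ follows from $W(q)$, $\psi^*(j,m)$ and primitive recursive conditions. All these
assumptions are persistent, so $W(q')$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}, $(1)\Rightarrow(2)$]
Let the $\Sigma_1$ formula $W$ define the set of Lemma~\ref{lem:game}. It is persistent, and the true
$\Sigma_1$ sentence $W(q_0)$ has a finite derivation. The quantifiers over attacks, defences and
successors are bounded. So the statement that $W$ is closed is equivalent in HA to a $\Pi_2$ sentence,
which is true. Apply Lemma~\ref{lem:coind}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pa}]
The proofs of \eqref{eq:sym} and Lemma~\ref{lem:game} are finitary and can be carried out in PA. Under
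the hypothesis, PA therefore proves the $\Pi_2$ sentence of the preceding proof, and that sentence has a
finite derivation.

For the second claim we use two standard facts \cite{MPW,SW}, whose proofs are inductions on derivations
and are available in PA. Transitions commute with injective renamings. And if $P\equiv Q$ and
$P\one\alpha P'$, then $Q\one\alpha Q'$ for some $Q'\equiv P'$.

Consider pairs of reachable processes. In the open case, equip each pair with a distinction on its free
names, the only part of a distinction on which open bisimilarity depends \cite{San}. For finite-state
processes these objects fall into finitely many classes under $\equiv$ and simultaneous injective
renaming. The union of the classes of bisimilar ones is defined by a $\Sigma_1$ formula listing
representatives. By the two facts, PA reduces the claim that it is a bisimulation to checking those
representatives, each under finitely many substitutions and input names. These checks are true
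$\Sigma_1$ statements, so PA proves them. The converse direction is part of
Theorem~\ref{thm:adequacy}.
\end{proof}

\section{Necessity of the axioms}\label{app:nec}

\subsection{Encoding counter machines}

A \emph{machine} has finitely many counters $r$ and labels $\ell$. Each label carries an instruction of
one of three forms. The instruction $\mathrm{inc}(r,\ell')$ increments $r$ and jumps to $\ell'$. The
instruction $\mathrm{dec}(r,\ell_0,\ell_1)$ jumps to $\ell_0$ if $r$ is zero, and otherwise decrements
$r$ and jumps to $\ell_1$. Both make a $\tau$-step. A choice $\sum_j\mu_j.\ell_j$, with
$\mu_j\in\{\tau,\checkmark\}$, makes a $\mu_j$-step to $\ell_j$; the empty choice stops. A
\emph{configuration} $C$ consists of a label $\ell$ and values $v_r$ of the counters.

We use the usual representation of counters by chains of private names. Labels and counters become names,
$u$ marks the end of a chain, and $o$ is the only free name. Write $\checkmark$ for the prefix $\bar oo$,
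$\bar\ell$ for $\bar\ell u.0$, and $\ell.P$ for an input on $\ell$ whose parameter is unused. The body
$B_\ell$ of an instruction is, in the three cases,
\begin{align*}
&r(a).\tau.(b)(\bar ba\mid\bar rb\mid\bar\ell'),\\
&r(a).\bigl([a=u]\tau.(\bar ru\mid\bar\ell_0)+a(b).(\bar rb\mid\bar\ell_1)\bigr),\\
&\textstyle\tau.\sum_j\mu_j.\bar\ell_j .
\end{align*}
Put $K_r(v)=(a_1)\cdots(a_v)(\bar ra_v\mid\bar a_va_{v-1}\mid\cdots\mid\bar a_1a_0)$, where $a_0=u$, and
\[
\textstyle\tr C=\ !(w)\bar ow\ \Bigm|\ (\tilde\ell,\tilde r,u)
\bigl(\bar\ell\mid\prod_rK_r(v_r)\mid\prod_{\ell'}!\ell'.B_{\ell'}\bigr).
\]
Here $(\tilde\ell,\tilde r,u)$ restricts all labels, all counters and $u$.

Modulo $\equiv$, the transitions are as follows. The left component gives every state a loop labelled
$\bar o(w)$. Apart from this loop, $\tr C$ has exactly one transition, a $\tau$-step that activates
$B_\ell$ and leads to a state $\tr C_1$. That state has exactly one, a $\tau$-step that consumes the first
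prefix of $B_\ell$ and leads to a state $\tr C_2$. The transitions of $\tr C_2$ are
$\tr C_2\one\mu\tr{C'}$, for the machine steps $C\one\mu C'$. In the case of $\mathrm{dec}$, note that there
is no output on $u$, while each $a_v$ with $v>0$ differs from $u$ and carries exactly one output.

The same description holds for every process congruent to one of these states, by the property of $\equiv$
recalled in the proof of Corollary~\ref{cor:pa}. It is a $\Pi_2$ statement with a finitary proof, so it has
a finite derivation. There are no input transitions, and the only free name is $o$. Hence bisimilar
configurations have encodings that are open, late and early bisimilar: relate the processes congruent to
corresponding states, under every renaming of $o$.

We use a single machine. For each $I\subseteq\{0,1\}$ it contains a copy of $U$, with start label $X_I$. In
that copy, exit $i$ makes a $\checkmark$-step and then stops if $i\in I$, and stops at once otherwise. The
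other instructions are the following, where $r$ is the input counter of $U$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
L:\ \tau.L'+\checkmark.L'' & L':\ \mathrm{inc}(r,L) & L'':\ \tau.X_{\{0,1\}}+\tau.X_\emptyset\\
R:\ \tau.R'+\checkmark.R'' & R':\ \mathrm{inc}(r,R) & R'':\ \tau.X_{\{0\}}+\tau.X_{\{1\}}
\end{array}
\]
Write $\ell(p)$ for the configuration at $\ell$ with $p$ in $r$ and zero elsewhere. The configurations
$X_I(p)$ and $X_{I'}(p)$ are bisimilar unless $p$ returns a value in exactly one of $I$ and $I'$. As in
Example~\ref{ex:gadget}, $L''(p)$ and $R''(p)$ are bisimilar for every $p$. Hence so are $L(0)$ and $R(0)$.

\subsection{Reading a specification inside the logic}

For states $Y,Z$ of the encoding, let $\pr{Bis}(Y,Z)$ be the following formula. There are $n$, $j<n$, codes
$c,d$ of arity $n$ and a list $e$ of $n$ pairwise unequal names, such that $c\equiv Y$ and $d\equiv Z$ with $o$
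read as $j$, and $\pr{lbisim}\,c[e]\,d[e]$. For the early kind use $\pr{ebisim}$ instead. We omit the brackets
around configurations in $\pr{Bis}$.

\begin{lemma}\label{lem:bis}
The formula $\pr{Bis}$ is persistent, and the following have finite derivations without axioms.
\begin{enumerate}
\item If $\pr{Bis}(C_1,C_2)$ and $C_1\one\mu C_1'$, then $\pr{Bis}(C_1',C_2')$ for some $C_2'$ with
$C_2\one\mu C_2'$.
\item $\pr{Bis}(X_{\{0,1\}}(p),X_{\{1-i\}}(p))\imp\neg\pr{ret}\,p\,i$, for $i=0,1$.
\item $\pr{Bis}(L(0),R(0))\imp\LLPO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the entries of $e$ are pairwise unequal, $M[e]$ holds exactly when all equations in $M$ are trivial. By
Proposition~\ref{prop:refl} and \eqref{eq:sym}, the transitions of $c[e]$ and $d[e]$ are therefore the values
of the transitions of $c$ and $d$, which were described above.

For persistence, unfold the co-inductive predicate and apply its bound output conjunct to the loop of $c$. The
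answer is a bound output of $d$, so it is a loop too. We obtain codes $c'\equiv Y$ and $d'\equiv Z$ of arity
$n+1$ with $\nabla w.\,\pr{lbisim}\,c'[w\cons e]\,d'[w\cons e]$. The conditions on the codes are $\Sigma_1$, and
the entries of $w\cons e$ are pairwise unequal under $\nabla w$. So $\nabla w.\,\pr{Bis}(Y,Z)$ holds.

For (1), apply the free action conjunct three times, along
$\tr{C_1}\one\tau\tr{C_1}_1\one\tau\tr{C_1}_2\one\mu\tr{C_1'}$.

For (2), suppose that $U$ reaches exit $i$ on input $p$. By (1) and induction along this deterministic run,
$\pr{Bis}$ holds between the two configurations at that exit. The first has a $\checkmark$-step and the second
has none, contradicting (1). So the hypothesis of (2) implies $\neg\pr{Ret}(p,i)$. It is persistent, and
Proposition~\ref{prop:star}(2) applies.

For (3), induction on $p$ using (1) gives $\pr{Bis}(L(p),R(p))$, and then $\pr{Bis}(L''(p),R''(p))$. Apply (1)
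to the step to $X_{\{0,1\}}(p)$. The answer is $X_{\{0\}}(p)$ or $X_{\{1\}}(p)$, and (2) gives
$\neg\pr{ret}\,p\,1\lor\neg\pr{ret}\,p\,0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $\Nscr$ and $\LLPO$ have finite derivations from $\Tscr$. Take the derivation given by
Theorem~\ref{thm:adequacy}(3), and replace each use of these axioms by a lifted derivation.

Conversely, suppose that all true specifications of kind $\kappa$ have finite derivations from $\Tscr$. Let $C_1$
and $C_2$ be bisimilar configurations. Then
$\Tscr\fin\nabla o.\,\pr{lbisim}\,\tr{C_1}\,\tr{C_2}$, with $\pr{ebisim}$ in the early case. In the open case,
this is obtained by lifting the specification with prefix $\forall o$ and instantiating its quantifier. Taking for
$e$ the list consisting of $o$, we get $\Tscr\fin\nabla o.\,\pr{Bis}(C_1,C_2)$.

If $p$ does not return $0$, take $X_{\{0,1\}}(p)$ and $X_{\{1\}}(p)$. Lemma~\ref{lem:bis}(2) gives
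$\nabla o.\neg\pr{ret}\,p\,0$, and Proposition~\ref{prop:star}(1) removes $\nabla o$. So every member of $\Nscr$ has
a finite derivation.

Next take $L(0)$ and $R(0)$. Lemma~\ref{lem:bis}(3) gives $\nabla o.\LLPO$. Assume $\pr{nat}\,p$, which is
persistent. We obtain $\nabla o.(\neg\pr{ret}\,p\,0\lor\neg\pr{ret}\,p\,1)$, and
Proposition~\ref{prop:star}(1) again removes $\nabla o$. So $\Tscr\fin\LLPO$.
\end{proof}

\begin{proof}[Proof of the last claim of Theorem~\ref{thm:effective}]
The processes $\tr{L(0)}$ and $\tr{R(0)}$ are bisimilar in all three senses. Suppose that an r.e.\ bisimulation of
some kind relates them. Given $p$, let the first process move to a process congruent to $\tr{X_{\{0,1\}}(p)}$. Find
an answer to each move by enumerating the bisimulation. Then find an $i$ such that the second process has become
congruent to $\tr{X_{\{i\}}(p)}$. The two final processes are bisimilar, so $p$ does not return $1-i$. The total
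computable function $p\mapsto i$ thus separates the programs that return $0$ from those that return $1$, which is
impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHT} K.~Y. Ahn, R.~Horne and A.~Tiu. A characterisation of open bisimilarity using an intuitionistic modal
logic. \emph{Logical Methods in Computer Science} 17(3), 2021.
\bibitem{Bae} D.~Baelde. On the expressivity of minimal generic quantification. \emph{ENTCS} 228, 2009.
\bibitem{CCM} K.~Chaudhuri, M.~Cimini and D.~Miller. A lightweight formalization of the metatheory of
bisimulation-up-to. In \emph{CPP}, 2015.
\bibitem{Fri} H.~Friedman. Classically and intuitionistically provably recursive functions. In \emph{Higher Set
Theory}, Lecture Notes in Mathematics 669, 1978.
\bibitem{GMN} A.~Gacek, D.~Miller and G.~Nadathur. Nominal abstraction. \emph{Information and Computation} 209(1),
2011.
\bibitem{Gol} W.~Goldfarb. The undecidability of the second-order unification problem. \emph{Theoretical Computer
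Science} 13, 1981.
\bibitem{HL} M.~Hennessy and H.~Lin. Symbolic bisimulations. \emph{Theoretical Computer Science} 138, 1995.
\bibitem{HM} M.~Hennessy and R.~Milner. Algebraic laws for nondeterminism and concurrency. \emph{J. ACM} 32(1), 1985.
\bibitem{JS} P.~Jan\v{c}ar and J.~Srba. Undecidability of bisimilarity by Defender's forcing. \emph{J. ACM} 55(1),
2008.
\bibitem{MM00} R.~McDowell and D.~Miller. Cut-elimination for a logic with definitions and induction.
\emph{Theoretical Computer Science} 232, 2000.
\bibitem{MM02} R.~McDowell and D.~Miller. Reasoning with higher-order abstract syntax in a logical framework.
\emph{ACM Trans. Comput. Logic} 3(1), 2002.
\bibitem{MT} D.~Miller and A.~Tiu. A proof theory for generic judgments. \emph{ACM Trans. Comput. Logic} 6(4), 2005.
\bibitem{MPW} R.~Milner, J.~Parrow and D.~Walker. A calculus of mobile processes, II. \emph{Information and
Computation} 100(1), 1992.
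\bibitem{San} D.~Sangiorgi. A theory of bisimulation for the $\pi$-calculus. \emph{Acta Informatica} 33, 1996.
\bibitem{SW} D.~Sangiorgi and D.~Walker. \emph{The $\pi$-calculus: A Theory of Mobile Processes}. Cambridge
University Press, 2001.
\bibitem{Tiu} A.~Tiu. \emph{A Logical Framework for Reasoning about Logical Specifications}. PhD thesis,
Pennsylvania State University, 2004.
\bibitem{TM} A.~Tiu and D.~Miller. Proof search specifications of bisimulation and modal logics for the
$\pi$-calculus. \emph{ACM Trans. Comput. Logic} 11(2), 2010. arXiv:0805.2785.
\bibitem{TMo} A.~Tiu and A.~Momigliano. Cut elimination for a logic with induction and co-induction. \emph{J. Applied
Logic} 10(4), 2012.
\bibitem{TvD} A.~S. Troelstra and D.~van Dalen. \emph{Constructivism in Mathematics}, Volume I. North-Holland, 1988.
\bibitem{TCM} L.~Trogni, G.~Cecilia and A.~Momigliano. Barbed similarity for the $\pi$-calculus in Beluga: a case
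study in coinductive reasoning. arXiv:2607.12652, 2026.
\bibitem{Vel} N.~Veltri. Type-theoretic constructions of the final coalgebra of the finite powerset functor. In
\emph{FSCD}, 2021.
\end{thebibliography}

\end{document}
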